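\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\1}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{A short proof of the classification of Galois-distinguished unitary
representations of $p$-adic GL(n)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K/F$ be a quadratic extension of $p$-adic fields. We give a short proof of
Matringe's classification of the irreducible unitary representations of $GL(n,K)$
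distinguished by $GL(n,F)$. The main point is that, on a non-generic Speh
representation with central character trivial on $F^*$, a linear form invariant under
the mirabolic subgroup of $GL(n,F)$ is invariant under the whole of $GL(n,F)$. This is
seen by taking a Fourier transform on $F^n$. The proof requires no prior classification
of distinguished discrete series or generic representations.
\end{abstract}

\section*{Introduction}

Let $K/F$ be a quadratic extension of $p$-adic fields, with Galois involution $\sigma$.
A smooth complex representation of $GL(n,K)$ is called distinguished if it carries a
nonzero $GL(n,F)$-invariant linear form. It is called $\sigma$-self-dual if its
contragredient is isomorphic to its Galois conjugate. By Tadi\'c's classification, an
irreducible unitary representation of $GL(n,K)$ is a product of Speh representations
$u(\D,k)$ and of complementary series $\pi(u(\D,k),\alpha)$. The purpose of this paper
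is to give a simpler proof of the following two theorems of Matringe \cite{M14}
(Theorems \ref{speh} and \ref{main} below).

\begin{thm*}
For a discrete series $\D$ and an integer $k\geq 1$, the distinction of $u(\D,k)$ is
equivalent to that of $\D$.
\end{thm*}

\begin{thm*}
An irreducible unitary representation of $GL(n,K)$ is distinguished if and only if it
is $\sigma$-self-dual, and each $\sigma$-self-dual Speh representation which has odd
multiplicity in its Tadi\'c decomposition is distinguished.
\end{thm*}

The hard step is to pass from $\D$ to $u(\D,k)$. In \cite{M14}, this uses asymptotic
expansions in the degenerate Kirillov model, the composition series of the ends of
complementary series, a cancellation property for products, and the classification of
distinguished generic representations \cite{M11}. It also uses the fact that the
generalised Steinberg representations $St(\rho,l)$ and $St(\rho,l+1)$ are never both
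distinguished, which comes from the theory of Asai $L$-functions
(\cite{AKT04}, \cite{M09}). Gurevich \cite{G15} later found a method which applies to
all ladder representations (see \cite{GMM18} for certain products of these, and
\cite{Y22} for linear periods). It constructs an invariant form on the standard module,
and shows that this form vanishes on the maximal submodule, which by \cite{LM14} is a
sum of images of explicit standard modules. For $\D=St(\rho,l)$ and $k$ even, one of
these involves $St(\rho,l+1)$, so the same fact on discrete series is needed.

We use none of these results. If $u(\D,k-1)$ is distinguished, a central character
argument gives a nonzero form on $u(\D,k)$ which is invariant under the mirabolic
subgroup of $GL(n,F)$. The coefficients of this form are functions on $F^n-\{0\}$. If
they were not constant, their Fourier transforms would force some derivative of
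$u(\D,k)^\vee$ to be distinguished (Lemma \ref{fourier}), and an inspection of exponents
rules this out (Lemma \ref{noder}). The general case, generic representations included,
then follows by counting multiplicities.

Lemmas \ref{fourier} and \ref{noder} are, to our knowledge, new. The first is modelled
on the functional equation of the local Asai integrals (\cite{F93}, \cite{K04}), whose
relation to distinction in the generic case appears in \cite{AKT04} and \cite{M10}. The
other intermediate statements are known in substance, and we prove them again.
Proposition \ref{standard} is due to Gurevich, and extends a result of \cite{M11}. The
first part of Lemma \ref{mirabolic} goes back to \cite{F93} and \cite{K04}.
Corollary \ref{highest}, and the idea of descending along highest derivatives, come from
\cite{M14}. In that corollary, we replace the convergent integrals of \cite{M14} by a
standard use of central characters, of the kind found in \cite{BD08} and \cite{CM26}.

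The results quoted without proof are all stated in Section \ref{prelim}. Apart from a
classical theorem of Gelfand and Kazhdan, they already underlie \cite{M14}, either
directly or through \cite{M11}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}

We put $G_n=GL(n,K)$, with $G_0$ the trivial group, and write $S^\sigma$ for the group
of $\sigma$-fixed points of a subgroup $S$ of $G_n$. We set $\nu=|\det|_K$, so that
$\nu^{1/2}$ restricts to $|\det|_F$ on $G_n^\sigma=GL(n,F)$. The mirabolic subgroup
$P_n$ is the stabiliser in $G_n$ of the row vector $e_n=(0,\dots,0,1)$. It is equal to
$G_{n-1}U_n$, where the unipotent radical $U_n$ is identified with the space $K^{n-1}$
of column vectors. We fix a nontrivial character $\theta$ of $K/F$, and also write
$\theta$ for the character $x\mapsto\theta(e_{n-1}x)$ of $U_n$.

Representations are smooth and complex. We write $\ind$ for non-normalised compact
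induction, $\times$ for normalised parabolic induction, $\pi^\vee$ for the
contragredient of $\pi$, and $\pi^*$ for $\pi^\vee\circ\sigma$. Thus $\pi$ is
$\sigma$-self-dual when $\pi^*\simeq\pi$. A representation $V$ is $H$-distinguished if
$\Hom_H(V,\1)\neq 0$. For representations of $G_n$, ``distinguished'' alone means
$G_n^\sigma$-distinguished. A representation with a distinguished quotient is
distinguished, and any finite filtration of a distinguished representation has a
distinguished graded piece.

\subsection{Segments and Langlands quotients}\label{segments}

The facts in this paragraph can be found in \cite[Section 9]{Z80}, \cite{R82} and
\cite{T86}. Let $\rho$ be a unitary cuspidal representation, and let $a\leq b$ be real
numbers with $b-a\in\mathbb{Z}$. The segment $\D=[a,b]_\rho$ is the unique irreducible
quotient of $\nu^a\rho\times\nu^{a+1}\rho\times\dots\times\nu^b\rho$. We put $a(\D)=a$
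and $b(\D)=b$. We call $\D$ a discrete series if it is unitary, that is, if $a+b=0$. One
has $\D^*=[-b,-a]_{\rho^*}$. A normalised Jacquet module of $\D$ along a standard
parabolic subgroup is either zero, or obtained by cutting $\D$ from top to bottom:
\begin{equation}\label{jacquet}
[c_1,b]_\rho\otimes[c_2,c_1-1]_\rho\otimes\dots\otimes[a,c_s-1]_\rho .
\end{equation}

We say that a product of segments $\D_1\times\dots\times\D_t$ is \emph{ordered} if
$b(\D_1)\geq\dots\geq b(\D_t)$. No segment then precedes a later one in Zelevinsky's
sense, so the product is a standard module. It has a unique irreducible quotient $L(\m)$,
which depends only on the multiset $\m=\{\D_1,\dots,\D_t\}$. The map $L$ commutes with
contragredients and with $\sigma$. If $L(\m)\times L(\m')$ is irreducible, it is
isomorphic to $L(\m+\m')$.

\subsection{Derivatives}\label{derivatives}

We refer to Sections 3 and 4 of \cite{BZ77}. To a representation $V$ of $P_n$, one
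attaches by taking coinvariants the representation $\Psi^-V=\nu^{-1/2}V_{U_n}$ of
$G_{n-1}$ and, if $n\geq2$, the representation $\Phi^-V=\nu^{-1/2}V_{U_n,\theta}$ of
$P_{n-1}$. These functors are exact, and for $n\geq 2$ there is an exact sequence of
$P_n$-modules
\begin{equation}\label{BZ}
0\to\ind_{P_{n-1}U_n}^{P_n}(\nu^{1/2}\Phi^-V\otimes\theta)\to V\to
\nu^{1/2}\Psi^-V\to 0 .
\end{equation}
For $1\leq j\leq n$, the $j$-th derivative and the $j$-th shifted derivative of $V$ are
the representations
$$V^{(j)}=\Psi^-(\Phi^-)^{j-1}V,\qquad V^{[j]}=\nu^{1/2}V^{(j)}$$
of $G_{n-j}$. In particular $(\Phi^-V)^{[j]}=V^{[j+1]}$. The derivatives of a
representation $\pi$ of $G_n$ are those of its restriction to $P_n$, together with
$\pi^{(0)}=\pi$. They have finite length if $\pi$ has. If $h$ is the largest integer
with $\pi^{(h)}\neq0$, we write $\pi^{[-]}=\pi^{[h]}$.

By the Leibniz rule, $(\pi_1\times\dots\times\pi_t)^{(j)}$ has a filtration with graded
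pieces $\pi_1^{(j_1)}\times\dots\times\pi_t^{(j_t)}$, for $j_1+\dots+j_t=j$. If
$\D=[a,b]_\rho$ is a segment of $G_m$ and $0<j<m$, then $\D^{(j)}$ is either zero or a
segment $[a',b]_\rho$ with $a<a'\leq b$ (\cite[9.6]{Z80}).

\subsection{Unitary representations}

For $\D$ a discrete series, $k\geq1$ and $0<\alpha<1/2$, we put
$$u(\D,k)=L(\nu^{(k-1)/2}\D,\nu^{(k-3)/2}\D,\dots,\nu^{(1-k)/2}\D),$$
$$\pi(u(\D,k),\alpha)=\nu^\alpha u(\D,k)\times\nu^{-\alpha}u(\D,k).$$
By convention, $u(\D,0)$ is the trivial representation of $G_0$.

\begin{thm}[{\cite[Theorem D]{T86}}]\label{tadic}
Every product of representations of the form $u(\D,k)$ or $\pi(u(\D,k),\alpha)$ is
irreducible and unitary. Every irreducible unitary representation of $G_n$ is such a
product, and determines the factors up to order.
\end{thm}

An irreducible product does not depend on the order of its factors. Expanding the
complementary series, we can therefore write an irreducible unitary representation,
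uniquely up to order, as
\begin{equation}\label{decomp}
\pi=\nu^{\alpha_1}u(\D_1,k_1)\times\dots\times\nu^{\alpha_t}u(\D_t,k_t),
\qquad -1/2<\alpha_i<1/2 .
\end{equation}
The \emph{multiplicity} of $u(\D,k)$ in $\pi$ is the number of indices $i$ with
$(\alpha_i,\D_i,k_i)=(0,\D,k)$.

For $d\geq1$, we call a representation of $G_d$ \emph{positive} if it has finite length,
and if the central character of each of its irreducible subquotients has absolute value
$|.|_K^r$ for some $r>0$. We need two facts on derivatives. The first is due to Tadi\'c
(see \cite[(3.3)]{OS08}), and the second to Bernstein (\cite[7.3]{B84}).

\begin{prop}\label{unitder}
\begin{enumerate}
\item[(i)] If $\D$ is a discrete series of $G_m$ and $k\geq 1$, then
$u(\D,k)^{[-]}=u(\D,k)^{[m]}=u(\D,k-1)$.
\item[(ii)] If $\pi$ is irreducible and unitary, with $\pi^{[-]}=\pi^{[h]}$, then
$\pi^{[j]}$ is positive for $0<j<h$.
\end{enumerate}
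\end{prop}

\subsection{Distinguished representations}

The three assertions below are respectively \cite[Proposition 12]{F91},
\cite[Proposition 26]{F92}, and a special case of \cite[Theorem 2.8]{BD08} (see
\cite[Section 2.2]{G15}).

\begin{prop}\label{basic}
Let $\tau$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item[(i)] If $\tau$ is distinguished, then $\tau^*\simeq\tau$.
\item[(ii)] A product of distinguished admissible representations is distinguished.
\item[(iii)] The representation $\tau\times\tau^*$ is distinguished.
\end{enumerate}
\end{prop}

Next comes the geometric lemma, that is, Mackey theory for the $G_n^\sigma$-orbits on a
flag variety of $G_n$ (see \cite{M11}, or \cite[Section 2.1]{G15}).

\begin{LM}\label{mackey}
Let $\D_i$ be a segment of $G_{n_i}$ for $1\leq i\leq t$, and suppose that
$\D_1\times\dots\times\D_t$ is distinguished. Then there is a symmetric $t\times t$
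matrix $(n_{ij})$ of non-negative integers, with row sums $n_i$, which has the following
properties. The Jacquet module of $\D_i$ of type $(n_{i1},\dots,n_{it})$ is nonzero, say
equal to $\D_{i1}\otimes\dots\otimes\D_{it}$. Each $\D_{ii}$ is distinguished, and
$\D_{ji}\simeq\D_{ij}^*$ for $i\neq j$.
\end{LM}

It has the following consequence, obtained in \cite[Section 3.2]{G15}.

\begin{prop}\label{standard}
If an ordered product of segments $\D_1\times\dots\times\D_t$ is distinguished, there is
an involution $w$ of $\{1,\dots,t\}$ such that $\D_{w(i)}\simeq\D_i^*$ for all $i$, and
such that $\D_i$ is distinguished whenever $w(i)=i$.
\end{prop}

\begin{proof}
Consider the array $(\D_{ij})$ of Lemma \ref{mackey}, leaving blank the places where
$n_{ij}=0$. By Proposition \ref{basic} (i), the relation $\D_{ji}\simeq\D_{ij}^*$ also
holds on the diagonal. By (\ref{jacquet}), the entries of row $i$ cut $\D_i$ from top to
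bottom. It is enough to show that each row $i$ has a single entry, for we can then take
$w(i)$ to be its column.

Suppose that the first row has two entries $\D_{1j}$ and $\D_{1j'}$, with $j<j'$. As
$\D_{j1}$ and $\D_{j'1}$ come first in their rows, we get
$$b(\D_j)=-a(\D_{1j})<-a(\D_{1j'})=b(\D_{j'}),$$
which contradicts the ordering. So the first row has a single entry $\D_{1j}=\D_1$. An
entry $\D_{ji}$ with $i>1$ would give
$$b(\D_i)\geq b(\D_{ij})=-a(\D_{ji})>-a(\D_{j1})=b(\D_1),$$
which is again impossible. Hence the rows and columns of indices $1$ and $j$ contain only
$\D_{1j}$ and $\D_{j1}$. We delete them, and repeat the argument on the remaining array.
\end{proof}

\begin{df}\label{induced}
An irreducible unitary representation $\pi$ is $\sigma$-induced if $\pi^*\simeq\pi$, and
if $u(\D,k)$ has even multiplicity in $\pi$ for every $k\geq1$ and every
$\sigma$-self-dual discrete series $\D$ which is not distinguished.
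\end{df}

\begin{rem}
This is the notion of \cite{M14}, as it is spelled out in the remark following the
definition there. The parity condition can only concern $\sigma$-self-dual factors, since
$\D\times\D^*$ is distinguished for every $\D$.
\end{rem}

\section{Distinction of unitary representations}

We start with two lemmas on $P_n^\sigma$-invariant linear forms.

\subsection{Linear forms invariant under the mirabolic subgroup}

Let $\varpi$ be a uniformiser of $F$. On the irreducible subquotients of a positive
representation $\tau$ of $G_d$, the central element $z=\varpi I_d$ of $G_d^\sigma$ acts
by scalars different from $1$. Hence
\begin{equation}\label{poly}
\text{there is a polynomial $Q$ such that $Q(1)=1$ and $Q(z)$ annihilates $\tau$.}
\end{equation}
In particular, a positive representation is not distinguished.

\begin{LM}\label{mirabolic}
Let $V$ be a representation of $P_n$, with $n\geq1$.
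\begin{enumerate}
\item[(i)] If $V$ is $P_n^\sigma$-distinguished, then $V^{[j]}$ is distinguished for some
$1\leq j\leq n$.
\item[(ii)] Let $1\leq h\leq n$. If $V^{[h]}$ is distinguished, and $V^{[j]}$ is positive
for $0<j<h$, then $V$ is $P_n^\sigma$-distinguished.
\end{enumerate}
\end{LM}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being trivial. Let $n\geq2$ and
$H=G_{n-1}^\sigma$. The $P_n^\sigma$-invariant forms on $V$ are the $H$-invariant forms on
the coinvariants $V_{U_n^\sigma}$, which we now compute.

View the left term of (\ref{BZ}) as a space of functions of $g\in G_{n-1}$, with compact
support modulo $P_{n-1}$. An element $x$ of $U_n^\sigma=F^{n-1}$ acts on it by
multiplication by $\theta(e_{n-1}gx)$. This character of $x$ is trivial exactly when
$e_{n-1}g\in F^{n-1}$, that is, when $g$ lies in the closed set $P_{n-1}H$. Restriction of
functions to $H$ is therefore a $U_n^\sigma$-invariant map onto
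$$W=\ind_{P_{n-1}^\sigma}^{H}(\nu^{1/2}\Phi^-V).$$
On the support of a function in its kernel, $e_{n-1}g$ stays in a compact subset of
$K^{n-1}-F^{n-1}$, so the function is killed by averaging over a large lattice of
$F^{n-1}$. Thus $W$ is the space of $U_n^\sigma$-coinvariants of the left term. As taking
$U_n^\sigma$-coinvariants is exact, we obtain an exact sequence of $H$-modules
$$0\to W\to V_{U_n^\sigma}\to V^{[1]}\to0 .$$
Moreover $\nu^{1/2}=|\det|_F$ is the modulus character of $P_{n-1}^\sigma$, so Frobenius
reciprocity gives
$$\Hom_H(W,\1)\simeq\Hom_{P_{n-1}^\sigma}(\Phi^-V,\1).$$
Assertion (i) follows by induction, and (ii) is clear if $h=1$.

If $h>1$, the induction hypothesis applied to $\Phi^-V$ gives a nonzero $H$-invariant form
$\ell$ on $W$. Take $z$ and $Q$ as in (\ref{poly}) for $\tau=V^{[1]}$. The operator $Q(z)$
commutes with $H$, and maps $V_{U_n^\sigma}$ into $W$. Hence $\ell\circ Q(z)$ is an
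$H$-invariant form on $V_{U_n^\sigma}$. It is nonzero, as it restricts to
$Q(1)\ell=\ell$ on $W$.
\end{proof}

\begin{cor}\label{highest}
An irreducible unitary representation $\pi$ of $G_n$, with $n\geq1$, is
$P_n^\sigma$-distinguished if and only if $\pi^{[-]}$ is distinguished.
\end{cor}

\begin{proof}
Write $\pi^{[-]}=\pi^{[h]}$. For $0<j<h$, the representation $\pi^{[j]}$ is positive by
Proposition \ref{unitder} (ii), hence not distinguished. Now apply both parts of
Lemma \ref{mirabolic}.
\end{proof}

The next lemma is the key to the paper. Notice that the derivatives in it are \emph{not}
shifted.

\begin{LM}\label{fourier}
Let $\pi$ be an irreducible representation of $G_n$ whose central character is trivial on
$F^*$. Suppose that none of the derivatives $(\pi^\vee)^{(j)}$, for $1\leq j\leq n$, is
distinguished. Then every $P_n^\sigma$-invariant linear form $\ell$ on $\pi$ is
$G_n^\sigma$-invariant.
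\end{LM}

\begin{proof}
Put $g^\iota={}^tg^{-1}$. By the theorem of Gelfand and Kazhdan \cite{GK75}, the
representation $g\mapsto\pi(g^\iota)$ is isomorphic to $\pi^\vee$. The shifted derivatives
of $\nu^{-1/2}\pi^\vee$ are the $(\pi^\vee)^{(j)}$. So by Lemma \ref{mirabolic} (i), the
representation
$$\pi':g\mapsto\nu^{-1/2}(g)\pi(g^\iota)$$
is not $P_n^\sigma$-distinguished.

For $v$ in the space of $\pi$, define a function $f_v$ on $F^n-\{0\}$ by
$$f_v(e_nh)=\ell(\pi(h)v),\qquad h\in G_n^\sigma .$$
We have to show that $f_v$ is constant. It is locally constant and invariant under $F^*$,
hence bounded, so it defines a distribution on $F^n$. Let $\widehat{f_v}$ be the Fourier
transform of this distribution for the kernel $\psi(x\,{}^ty)$, where $\psi$ is a
nontrivial character of $F$. From $f_{\pi(h)v}(x)=f_v(xh)$, a change of variables gives
the identity of generalised functions
\begin{equation}\label{equiv}
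\widehat{f_{\pi'(h)v}}(y)=|\det h|_F^{-1}\,\widehat{f_{\pi(h^\iota)v}}(y)
=\widehat{f_v}(yh),\qquad h\in G_n^\sigma .
\end{equation}
In particular, $\widehat{f_v}$ is invariant under a compact open subgroup of $G_n^\sigma$.
The orbits of such a subgroup on $F^n-\{0\}$ are open, so the restriction of
$\widehat{f_v}$ to $F^n-\{0\}$ is a locally constant function.

By (\ref{equiv}), the linear form $v\mapsto\widehat{f_v}(e_n)$ on $\pi'$ is
$P_n^\sigma$-invariant, hence it is zero. By (\ref{equiv}) again, every $\widehat{f_v}$
vanishes on $e_nG_n^\sigma=F^n-\{0\}$. Therefore $\widehat{f_v}$ is a multiple of the
Dirac measure at $0$, and $f_v$ is constant.
\end{proof}

\subsection{Speh representations}

We check the hypothesis of Lemma \ref{fourier} on derivatives.

\begin{LM}\label{noder}
Let $\D$ be a discrete series of $G_m$, and let $k\geq2$. Then $u(\D,k)^{(j)}$ is not
distinguished for any $j\geq1$.
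\end{LM}

\begin{proof}
By Proposition \ref{unitder} (i), this derivative is zero for $j>m$. For $j=m$ it is
$\nu^{-1/2}u(\D,k-1)$, whose central character is nontrivial on $F^*$ because $k\geq 2$.

Let $0<j<m$, and put $\D_i=\nu^{(k+1)/2-i}\D$, so that $u(\D,k)$ is a quotient of the
ordered product $\D_1\times\dots\times\D_k$. Suppose that $u(\D,k)^{(j)}$ is
distinguished. By exactness and the Leibniz rule, so is some product
$\D'_1\times\dots\times\D'_k$, where $\D'_i=\D_i^{(j_i)}$ and $\sum_i j_i=j$. As $j_i<m$,
each $\D_i'$ is a segment with $b(\D_i')=b(\D_i)$, so this product is still ordered. Also
$a(\D_i')\geq a(\D_i)$, with strict inequality when $j_i>0$. Hence
$$\sum_i\big(a(\D_i')+b(\D_i')\big)>\sum_i\big(a(\D_i)+b(\D_i)\big)=0 .$$
But by Proposition \ref{standard}, the multiset of the $\D'_i$ is stable under $*$, which
changes the sign of $a+b$. The left-hand side is thus zero, a contradiction.
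\end{proof}

\begin{thm}\label{speh}
Let $\D$ be a discrete series of $G_m$, and let $k\geq1$. Then $u(\D,k)$ is distinguished
if and only if $\D$ is distinguished.
\end{thm}

\begin{proof}
If $u(\D,k)$ is distinguished, then so is $u(\D,k-1)$, by Corollary \ref{highest} and
Proposition \ref{unitder} (i). Descending in this way, we find that $\D$ is distinguished.

Conversely, let $\D$ be distinguished, let $k\geq2$, and assume by induction that
$u(\D,k-1)$ is distinguished. By the same two results, $u(\D,k)$ carries a nonzero
$P_{km}^\sigma$-invariant form. Its central character is the $k$-th power of that of $\D$,
so it is trivial on $F^*$. Its contragredient is $u(\D^\vee,k)$, to which
Lemma \ref{noder} applies. By Lemma \ref{fourier}, the form is $G_{km}^\sigma$-invariant.
\end{proof}

\subsection{The general case}

In view of Theorem \ref{speh}, the second theorem of the introduction can be stated as
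follows.

\begin{thm}\label{main}
For $n\geq 1$, the distinguished irreducible unitary representations of $G_n$ are exactly
the $\sigma$-induced ones.
\end{thm}

\begin{proof}
Write $\pi$ as in (\ref{decomp}), and suppose first that it is $\sigma$-induced. By
uniqueness, the multiset of its factors is stable under $*$, which sends
$\nu^\alpha u(\D,k)$ to $\nu^{-\alpha}u(\D^*,k)$. Group as many factors as possible into
pairs $\tau\times\tau^*$. Each remaining factor is a $\sigma$-self-dual representation
$u(\D,k)$ of odd multiplicity. For such a factor, $\D$ is distinguished by
Definition \ref{induced}, hence so is $u(\D,k)$ by Theorem \ref{speh}. Thus $\pi$ is
distinguished, by Proposition \ref{basic} (ii) and (iii).

Suppose now that $\pi$ is distinguished. Then $\pi^*\simeq\pi$ by
Proposition \ref{basic} (i). For $r\geq0$, put
$$\pi_r=\prod_{i\,:\,k_i>r}\nu^{\alpha_i}u(\D_i,k_i-r),$$
the product being parabolic induction. These representations are irreducible and unitary by
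Theorem \ref{tadic}. As long as the product is not empty, the Leibniz rule and
Proposition \ref{unitder} (i) give $\pi_{r+1}=\pi_r^{[-]}$. Since $\pi_0=\pi$, all the
$\pi_r$ are distinguished by Corollary \ref{highest}.

By Paragraph \ref{segments}, we have $\pi_r=L(\m_r)$, where $\m_r$ is the multiset of the
segments
$$\nu^{\alpha_i+(k_i-r+1)/2-j}\D_i,\qquad 1\leq i\leq t,\quad 1\leq j\leq k_i-r .$$
Fix a $\sigma$-self-dual discrete series $\D$ which is not distinguished. Let $\mu_k$ be
the multiplicity of $u(\D,k)$ in $\pi$, and let $s_r$ be that of $\D$ in $\m_r$. As
$|\alpha_i|<1/2$, the index $i$ contributes to $s_r$ exactly when $\alpha_i=0$,
$\D_i\simeq\D$, and $k_i-r$ is positive and odd, and it then contributes $1$. Therefore
$$s_r=\mu_{r+1}+\mu_{r+3}+\mu_{r+5}+\cdots$$
The ordered product of the segments of $\m_r$ is distinguished, because its quotient $\pi_r$
is. The involution given by Proposition \ref{standard} permutes the copies of $\D$ in
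$\m_r$ without fixing any, so $s_r$ is even. It follows that $\mu_k=s_{k-1}-s_{k+1}$ is
even for all $k\geq1$, and $\pi$ is $\sigma$-induced.
\end{proof}

\end{document}
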